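# Improved Deterministic Algorithms for Online Traveling Repairperson, Dial-a-Ride, and Unrelated Machines

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimizing the total weighted completion time of requests that arrive over time is a basic objective in online routing and scheduling. The best deterministic competitive ratios known are $4$ for *dial-a-ride* with bounded capacity and $3$ for *unrelated machines*. For the *traveling repairperson* problem, the ratio $4$ was recently lowered to $3.877$. We improve all three bounds, obtaining $3.658$ for dial-a-ride, $2.902$ for unrelated machines, and $3.46$ for the traveling repairperson problem. Our presentation borrows the form of the bidding profiles recently introduced for learning-augmented online bidding. We collapse an instance into a measure on the time axis and describe the lengths of an algorithm's trips by a monotone *dispatch profile*. Any profile satisfying an integral inequality yields a deterministic algorithm, and we determine the best such profile. The stronger bound for the traveling repairperson problem follows by allowing trips to be interrupted.

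## 1 Introduction

Many online systems must commit their resources before all of the demand is known. Serving the current requests at once may leave the system badly placed for the next ones, while waiting delays everyone already present. This tension is usually measured by the *total weighted completion time*.

Three classical problems share this objective. In the *traveling repairperson problem* (TRP), servers must visit points that appear over time in a metric space. In the *dial-a-ride problem* (DARP), they must carry objects from sources to destinations. In scheduling on *unrelated machines*, each job has a machine-dependent processing time.

Feuerstein and Stougie [FS01] introduced the two online routing problems and proved deterministic lower bounds of $1+\sqrt2$ for TRP and $3$ for DARP. The upper bound in general metrics went from $5.83$ [KPPS03] to $5.14$ [HJ18], and then to $4$ by Bienkowski, Kraska, and Liu [BKL21]. The same paper improved the ratio for unrelated machines from $4$ [HSSW97] to $3$. Its algorithm repeatedly computes a good partial schedule, executes it, and returns to the initial state, following a fixed geometric timetable.

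A fixed timetable is vulnerable to weight placed just beyond the reach of one phase. A random shift hides the timetable and gives expected ratios of $2.821$ for routing and $2.443$ for machines [BKL21], but a deterministic algorithm has nothing to hide behind. Very recently, Maharjan and Sharma [MS26] obtained a deterministic ratio of $3.877$ for TRP and uncapacitated DARP, and $3+\varepsilon$ on a special class of instances. To our knowledge, it has remained open whether a deterministic algorithm can beat $4$ for capacitated DARP, or $3$ for unrelated machines.

### 1.1 Our contributions

We answer both questions affirmatively. Our first result holds for all *$\lambda$-resettable* problems (Section 2), for which [BKL21] gives the ratio $2+\lambda$. The routing problems have $\lambda=2$, and unrelated machines have $\lambda=1$.

**Theorem 1.** *For $\lambda\ge1$, let $a\in(0,1)$ satisfy $a(1+\lambda a)=1$, and let $\kappa(\lambda)$ be the unique solution $\kappa\in(1/a,\,1+\lambda)$ of*
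$$\kappa\left(1+\ln\frac{\kappa-1}{\lambda a}\right)=\frac1{a^2}.\tag{1}$$
*Every $\lambda$-resettable problem has a deterministic $(1+\kappa(\lambda))$-competitive algorithm. In particular, there is a $3.658$-competitive algorithm for DARP with any number of servers and any capacities, and a $2.902$-competitive algorithm for unrelated machines.*

Our presentation borrows the form of the *bidding profile* of Lee, Lee, Lee, Shin, and Yun [LLL+26]. They aggregate a randomized bidding strategy into one measure, represent it by a monotone function evaluated at a uniformly random point, and find the best function by making an integral inequality tight. We instead aggregate the instance. This turns the requests into a measure that is revealed over time, and turns the problem into a relative of bidding that we call the *dispatch game*. We then use a monotone function to describe the length of a trip.

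Our profile guarantees a bound for each part of the measure *conditioned on everything that happened before that part was revealed*. This is stronger than what a hidden random shift provides, and it allows the random choice to be replaced by a greedy one.

In TRP a server can also turn back in the middle of a trip, and we extend our profiles to exploit this.

**Theorem 2.** *There is a deterministic $3.46$-competitive algorithm for TRP with any number of servers in any metric space.*

| Problem | Previous deterministic ratio | This paper |
|---|---|---|
| TRP | 3.877 [MS26] | **3.46** |
| Uncapacitated DARP | 3.877 [MS26] | **3.658** |
| Capacitated DARP | 4 [BKL21] | **3.658** |
| Unrelated machines | 3 [BKL21] | **2.902** |

These bounds do not match the known lower bounds, and the exact competitive ratios remain open. We show that no deterministic strategy for the dispatch game, without interruptions, can bring our reduction below $3.345$ for $\lambda=2$ or $2.763$ for $\lambda=1$ (Theorem 7). As in [BKL21], our algorithms solve offline subproblems exactly and need not run in polynomial time.

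Appendix A discusses further related work and the origin of the ideas we use.

## 2 Preliminaries

**Notation.** We write $(x)_+:=\max\{x,0\}$. For a set $X$ of requests, $w(X)$ is its total weight. An *atom* of a measure is a point of positive mass.

**Problem definitions.** An instance is a finite set $J$ of requests. Request $j$ has a weight $w_j>0$ and becomes known at its release time $r_j\ge0$. The goal is to minimize $\sum_j w_jC_j$, where $C_j\ge r_j$ is the completion time of $j$.

In TRP, unit-speed servers start at the origin of a metric space, move continuously, and may turn around at any time. A request is a point that some server must visit after its release. In DARP, a request is an object that must be picked up after its release and unloaded only at its destination. Each server has a finite or infinite capacity. On unrelated machines, job $j$ must run without interruption for time $p_{ij}$ on some machine $i$, starting no earlier than $r_j$.

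A *schedule* $S$ is an offline solution for a subset $X(S)\subseteq J$, with completion times $C_j(S)\ge r_j$. Its feasibility does not depend on requests outside $X(S)$, and every subset has a cheapest schedule. Following [BKL21], whose parameter is $\gamma=\lambda-1$, we call a problem *$\lambda$-resettable* if it has the following two properties.

- **(Truncation)** For every schedule $S$ and time $t$, some schedule serves exactly the requests that $S$ completes by time $t$, with the same completion times.
- **(Replay)** Suppose $S$ completes all its requests by time $d$, and an algorithm that knows $X(S)$ is in the initial state at time $\tau$. Then the algorithm can complete each still unserved $j\in X(S)$ by time $\tau+C_j(S)$, and be in the initial state again at time $\tau+\lambda d$.

Appendix C verifies these properties for our three problems.

**Algorithms and strategies.** In the *dispatch game*, an adversary chooses a measure $\mu$ consisting of finitely many atoms in $(0,\infty)$. The atom at $t$, together with its mass, is revealed at time $t$.

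The player makes *trips*. A trip $(\tau,d)$ has a start time $\tau$ and a *depth* $d\in(0,\tau]$. It occupies the player until time $\tau+\lambda d$ and *clears* all atoms in $(0,d]$. A revealed atom that has not been cleared is *pending*. If $\tau(t)$ is the start time of the first trip that clears $t$, the player pays
$$\mathsf{cost}(\mu):=\int\tau(t)\,\mathrm d\mu(t).$$
We use the word *strategy* for a deterministic player of this game, and *algorithm* for the original problem.

**Normalization and performance measures.** Requests that can be completed at time $0$ are completed then and discarded, so we assume there are none. An algorithm is $\rho$-competitive if its cost is at most $\rho\cdot\mathrm{OPT}$ on every instance, where $\mathrm{OPT}$ is the offline optimum. A strategy is $\kappa$-competitive if $\mathsf{cost}(\mu)\le\kappa\int t\,\mathrm d\mu(t)$ for every $\mu$.

## 3 Improved ratio for resettable problems

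Section 3.1 defines dispatch profiles and converts them into strategies. Section 3.2 finds the best profile. Section 3.3 converts any strategy into an algorithm, which completes the proof of Theorem 1.

### 3.1 Dispatch profiles

To motivate the definition, suppose a trip starts at time $1$ and has depth $G(U)$, where $G$ is non-decreasing and $U$ is uniform on $(0,1]$. The next trip starts at time $1+\lambda G(U)$. An atom revealed just after time $1$ must wait until then, which limits the largest depth.

Now consider a pending atom just above $G(x)$. It is missed when $U\le x$. If the next trip is sure to clear it, its expected payment is about $1+\lambda\int_0^xG(y)\,\mathrm dy$. The next trip is indeed sure to clear it if $G\ge a$, because that trip has depth at least $a(1+\lambda a)=1$. This suggests the following definition.

**Definition 3 (Dispatch profile).** A non-decreasing function $G:(0,1]\to(0,1]$ is a *$\kappa$-dispatch profile* if

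- (Offset condition) $G(x)\ge a$ for every $x$;
- (Readiness condition) $1+\lambda G(1)\le\kappa$;
- (Backlog condition) $1+\lambda\int_0^xG(y)\,\mathrm dy\le\kappa\,G(x)$ for every $x$.

The first two conditions give $\kappa\ge1+\lambda a=1/a$.

The strategy *driven by* $G$ makes its first trip when the first atom is revealed, and makes each later trip as soon as it is free. At a start time $\tau$, let $\nu$ be the restriction of $\mu$ to the pending atoms. The strategy chooses a depth
$$d\in[a\tau,\,G(1)\tau]\quad\text{minimizing}\quad d\cdot\nu((d,\tau]).$$
The minimum is attained because this function of $d$ is lower semicontinuous.

**Lemma 4.** *The strategy driven by a $\kappa$-dispatch profile is $\kappa$-competitive.*

*Proof.* At a start time $\tau$, assign a *charge* per unit mass to each revealed atom $t$. A cleared atom has charge $\tau(t)$. A pending atom has charge
$$P(t,\tau):=\begin{cases}\tau,&t\le a\tau,\\ \kappa t,&t>a\tau.\end{cases}$$
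We show that, at every start time $\tau$, the total charge is at most $\kappa\int_{(0,\tau]}t\,\mathrm d\mu(t)$. At the first start time there is one atom, located at $\tau$, and equality holds.

Consider a trip $(\tau,d)$ with $d\in[a\tau,G(1)\tau]$, and let $\tau':=\tau+\lambda d$. The offset and readiness conditions give $\tau/a\le\tau'\le\kappa\tau$. Hence each new atom $t\in(\tau,\tau']$ satisfies $P(t,\tau')\le\kappa t$. It remains to show that the total charge of the atoms pending at time $\tau$ does not increase.

Such an atom satisfies $t\le\tau\le a\tau'$. Its new charge is therefore $\tau$ if $t\le d$, and $\tau+\lambda d$ otherwise. The new total for these atoms is
$$\tau\,\nu((0,\tau])+\lambda d\,\nu((d,\tau]),$$
which the strategy minimizes. In particular, it is at most the expected total for the random depth $d=\tau G(U)$.

It thus suffices to show that, under this random depth, each pending atom $t$ has expected new charge at most $P(t,\tau)$.

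- If $t\le a\tau$, the atom is always cleared, and its charge is $\tau$.
- If $t>a\tau$, let $I:=\{x:\tau G(x)<t\}$. The expected charge is $\tau\big(1+\lambda\int_IG\big)$. If $I$ is empty, this equals $\tau\le\kappa a\tau<\kappa t$. Otherwise $I$ is an initial interval of $(0,1]$. For every $x\in I$, the backlog condition gives $\tau\big(1+\lambda\int_0^xG\big)\le\kappa\tau G(x)<\kappa t$. Letting $x$ tend to $\sup I$ gives the bound.

Start times grow by a factor of at least $1/a$, and each depth is at least $a$ times the start time. So every atom is eventually cleared, and the total charge is then $\mathsf{cost}(\mu)$. ∎

### 3.2 Optimal dispatch profile

The best profile consists of a plateau followed by an exponential piece on which the backlog condition is tight. The optimal bidding profile of [LLL+26] has this shape on $(0,1]$ as well.

**Theorem 5.** *Equation (1) has a unique solution $\kappa=\kappa(\lambda)$ in $(1/a,1+\lambda)$. With $\beta:=(\kappa-1)/\lambda$, the function*
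$$G^*(x):=\max\left\{a,\ \beta e^{(\lambda/\kappa)(x-1)}\right\}$$
*is a $\kappa$-dispatch profile.*

*Proof.* The left side of (1) is continuous and increasing on $[1/a,1+\lambda]$. At $\kappa=1/a=1+\lambda a$, it equals $1/a<1/a^2$.

At $\kappa=1+\lambda$, it equals $(1+\lambda)(1+\ln(1/a))$. We have $\ln(1/a)>1-a=\lambda a^2$ and $(1+\lambda)a>a+\lambda a^2=1$. Therefore this value exceeds $1+\lambda+\lambda a=\lambda+1/a=1/a^2$. So the solution exists and is unique, and $a<\beta<1$.

The offset and readiness conditions are immediate. The plateau ends at $x_0:=1-(\kappa/\lambda)\ln(\beta/a)<1$. Multiplying (1) by $a$ gives $\kappa a+\kappa a\ln(\beta/a)=1+\lambda a$, that is,
$$1+\lambda a x_0=\kappa a.$$
In particular $x_0>0$, and the backlog condition holds on $(0,x_0]$. For $x>x_0$,
$$1+\lambda\int_0^xG^*(y)\,\mathrm dy=\kappa a+\kappa\,(G^*(x)-a)=\kappa\,G^*(x).\qquad∎$$

For $\lambda=2$, we have $a=1/2$, and (1) reads $\kappa(1+\ln(\kappa-1))=4$. The left side exceeds $4.001$ at $\kappa=2.658$, so $\kappa(2)<2.658$.

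For $\lambda=1$, we have $a=(\sqrt5-1)/2$ and $1/a^2<2.619$. The left side of (1) exceeds $2.621$ at $\kappa=1.902$, so $\kappa(1)<1.902$.

The next two statements describe how much room is left. Their proofs are in Appendix B.1.

**Lemma 6.** *No $\kappa'$-dispatch profile exists for $\kappa'<\kappa(\lambda)$.*

**Theorem 7.** *Every $\kappa$-competitive strategy for the dispatch game satisfies $\kappa\ln\kappa\ge\lambda$. Thus $\kappa>2.345$ for $\lambda=2$, and $\kappa>1.763$ for $\lambda=1$.*

Theorem 7 concerns the game only. It is not a lower bound for the routing or scheduling problems.

### 3.3 Generality of the dispatch game

We now aggregate an instance into a measure. For $t\ge0$, define
$$V(t):=\max_S\sum_{j\in X(S)}w_j\,(t-C_j(S)),$$
where $S$ ranges over all schedules, including the empty one. Let $S_t$ be a maximizer for which $w(X(S_t))$ is largest, and put $M(t):=w(X(S_t))$ and $W:=w(J)$.

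**Lemma 8.** *There is a measure $\mu$ with finitely many atoms in $(0,\infty)$ such that $\mu((0,t])=M(t)$ for all $t\geq 0$. Moreover:*

1. *$S_t$ completes all its requests by time $t$, and both $S_t$ and $M(t)$ can be computed from the requests released by time $t$.*
2. *Every schedule $S$ satisfies $\sum_{j\in X(S)}w_j(t-C_j(S))_+\le V(t)$.*
3. *$\mu$ has total mass $W$, and $\mathrm{OPT}=\int t\,\mathrm d\mu(t)$.*
4. *If $M(t)=W$, then $tW-V(t)=\mathrm{OPT}$.*

*Proof.* Truncating $S$ at time $t$ removes exactly the negative terms of its sum. This proves item 2 and shows that every maximizer finishes by time $t$. A maximizer therefore uses only requests released by time $t$, which proves item 1.

Only the cheapest schedule of each subset matters, so $V$ is a maximum of finitely many affine functions. It is convex and piecewise linear, and its right derivative is $M$. No request can be completed at time $0$, so $V(0)=M(0)=0$. Let $\mu$ place the jumps of $M$ at the breakpoints of $V$. Then $V(t)=\int(t-s)_+\,\mathrm d\mu(s)$.

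If $M(t)=W$, then $S_t$ is a cheapest schedule for $J$, which proves item 4. This happens for all large $t$, where we also have $V(t)=tW-\int s\,\mathrm d\mu(s)$. Item 3 follows. ∎

By item 1, an online algorithm learns $\mu$ exactly as the dispatch game prescribes.

**Lemma 9.** *If the dispatch game has a $\kappa$-competitive strategy, then every $\lambda$-resettable problem has a deterministic $(1+\kappa)$-competitive algorithm.*

*Proof.* The algorithm runs the strategy on the measure of Lemma 8 and implements each trip $(\tau,d)$ by replaying $S_d$ from time $\tau$. The schedule $S_d$ is known by then, because $d\le\tau$.

Let $(\tau_1,d_1),\dots,(\tau_K,d_K)$ be the trips that clear at least one new atom, so that $d_1<\dots<d_K$ and $M(d_K)=W$. Any other trip can only complete requests earlier than we assume. Put $\tau_0=d_0=0$ and
$$Y_k:=\bigcup_{1\le i\le k}X(S_{d_i}),\qquad y_k:=w(Y_k),\qquad N_k:=Y_k\setminus Y_{k-1}.$$
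Then $y_k\ge M(d_k)$ and $y_K=W$. Write $C_j^k:=C_j(S_{d_k})$. Each $j\in N_k$ is completed by time $\tau_k+C^k_j$, and we bound the two terms separately.

For the start times, summation by parts gives
$$\sum_k\tau_k(y_k-y_{k-1})=\sum_k(\tau_k-\tau_{k-1})(W-y_{k-1})\le\sum_k(\tau_k-\tau_{k-1})\,\mu((d_{k-1},\infty))=\mathsf{cost}(\mu).$$

For the times within a trip, apply item 2 of Lemma 8 to $S_{d_k}$ at time $d_{k-1}$. This gives
$$\sum_{j\in X(S_{d_k})\cap Y_{k-1}}w_j(d_k-C_j^k)\le V(d_{k-1})+(d_k-d_{k-1})\,y_{k-1}.$$
The remaining requests of $S_{d_k}$ form the set $N_k$. Hence
$$V(d_k)\le d_k(y_k-y_{k-1})-\sum_{j\in N_k}w_jC_j^k+V(d_{k-1})+(d_k-d_{k-1})\,y_{k-1},$$
which rearranges to
$$\sum_{j\in N_k}w_jC_j^k\le\big(d_ky_k-V(d_k)\big)-\big(d_{k-1}y_{k-1}-V(d_{k-1})\big).$$
Summing over $k$, the right side telescopes to $d_KW-V(d_K)=\mathrm{OPT}$.

The algorithm therefore pays at most $\mathrm{OPT}+\mathsf{cost}(\mu)\le(1+\kappa)\,\mathrm{OPT}$, by item 3 of Lemma 8. ∎

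Theorem 1 follows from Lemma 4, Theorem 5, and Lemma 9.

## 4 Extension to the traveling repairperson problem

In TRP, servers can abandon a replay and retrace their steps. Accordingly, we set $\lambda=2$ and allow the player to *interrupt* a trip $(\tau,d)$ at any time $s\in[\tau,\tau+d]$. An interrupted trip clears nothing, and the player is free again at time $2s-\tau$.

Lemma 9 holds for TRP with this version of the game. Its proof uses only the trips that clear atoms, and an interrupted replay can only complete requests earlier. Section 4.1 adapts profiles to interruptions, and Section 4.2 gives a profile with $\kappa=2.46$.

### 4.1 Interruptible profiles

Interruptions let us drop the readiness condition. We may start a deep trip, provided that we turn back if enough new mass appears early in it.

Fix constants $\kappa$ and $c\ge1$ with $2c\le\kappa<3c$. The constant $c$ is the factor by which old atoms are overcharged to pay for possible interruptions. For a relative depth $\delta\in[1/2,1]$, define
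$$z(\delta):=2\left(\frac{c(1+2\delta)}{\kappa}-1\right)_+,\qquad u(\delta):=\min\{c(1+2\delta),\kappa\},\qquad h(\delta):=\big(c(1+2\delta)-1\big)e^{-z(\delta)}.$$
In the analysis, a trip $(\tau,\delta\tau)$ initially charges $\tau u(\delta)$ per unit of pending mass, with a rebate of $\tau h(\delta)$ for mass within its depth.

**Definition 10 (Interruptible profile).** A non-decreasing function $G:(0,1]\to[1/2,1]$ is a *$(\kappa,c)$-interruptible profile* if

- (Restart condition) $h(1)\ge\kappa/2$;
- (Offset condition) $\int_0^1\big(u(G(x))-h(G(x))\big)\,\mathrm dx\le c$;
- (Backlog condition) $c+\int_0^xh(G(y))\,\mathrm dy\le\kappa\,G(x)$ for every $x$.

The associated strategy begins at the first atom and never idles. It has the following three rules, where $\nu$ denotes the measure of the atoms pending at the start time $\tau$.

1. **Regular trips.** The first trip, and each trip that follows an uninterrupted one, has depth $\delta\tau$. Here $\delta\in[1/2,1]$ minimizes
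$$u(\delta)\,\nu((0,\tau])-h(\delta)\,\nu((0,\delta\tau]).$$
The minimum is attained by lower semicontinuity.
2. **Forced trips.** A trip that follows an interruption has $\delta=1$.
3. **Interruptions.** For the current trip, define
$$q:=\nu((0,\delta\tau]),\qquad \theta:=\tau\left(1+\frac{z(\delta)}2\right),\qquad g(s):=\tau h(\delta)\,e^{2(s-\tau)/\tau}.$$
Let $m(s)$ be the mass of $\nu$ plus the mass revealed during $(\tau,s]$. Interrupt at the first time $s\in[\tau,\theta)$ at which
$$\frac{\kappa\tau}2\,m(s)>q\,g(s).\tag{2}$$

Since $g$ is increasing, (2) can first hold only at time $\tau$ or when an atom is revealed. Since $2c\le\kappa$, we have $\theta\le\tau+\delta\tau$, so these interruptions are legal.

**Lemma 11.** *If a $(\kappa,c)$-interruptible profile exists, this strategy is $\kappa$-competitive.*

*Proof.* We again maintain charges whose total at time $s$ is at most $\kappa\int_{(0,s]}t\,\mathrm d\mu(t)$. Cleared atoms have charge $\tau(t)$. Just before a trip starts at time $\tau$, a pending atom $t$ has charge $\kappa\tau/2$ if the trip is forced. If the trip is regular, its charge is
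$$P(t,\tau):=\begin{cases}c\tau,&t\le\tau/2,\\ \kappa t,&t>\tau/2.\end{cases}$$
The invariant holds at the first atom. We follow one trip through its stages, writing $\bar\tau:=\tau(1+2\delta)$ for its planned return time.

*Starting the trip.* We replace the total charge of the pending atoms by
$$\Psi:=\tau\big(u(\delta)\,m(\tau)-h(\delta)\,q\big)$$
and show that this is no increase.

For a forced trip, $q=m(\tau)$ and $u(1)=\kappa$. The restart condition gives $\Psi\le(\kappa\tau/2)\,m(\tau)$, as required.

For a regular trip, $\Psi$ is at most its expectation under the random choice $\delta=G(U)$. By the offset condition, the expected contribution of an atom $t$, per unit mass, is at most
$$\tau\left(c+\int_Ih(G(x))\,\mathrm dx\right),\qquad I:=\{x:\tau G(x)<t\}.$$
If $I$ is empty, this is $c\tau$, which is at most $P(t,\tau)$ because $2c\le\kappa$. Otherwise $t>\tau/2$. Applying the backlog condition to $x\in I$ and letting $x$ tend to $\sup I$ bounds the contribution by $\kappa t=P(t,\tau)$.

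*Trips with $z(\delta)=0$.* Such a trip is never interrupted. Here $\Psi$ equals the total obtained by charging $\tau$ to the atoms it clears and $c\bar\tau$ to the other pending atoms. The latter satisfy $t\le\tau\le\bar\tau/2$, so their charge is $P(t,\bar\tau)$.

Since $c\bar\tau\le\kappa\tau$, each new atom $t\in(\tau,\bar\tau]$ has $P(t,\bar\tau)\le\kappa t$. The invariant thus holds at the next start.

*Trips with $z(\delta)>0$.* For $s\in[\tau,\theta]$, let the pending atoms have total charge
$$\Psi(s):=\kappa s\,m(s)-q\,g(s),$$
so that $\Psi(\tau)=\Psi$. An atom revealed at time $s$ raises $\Psi(s)$ by exactly $\kappa s$ times its mass, which the invariant allows. Between atoms, as long as (2) fails,
$$\Psi'(s)=\kappa\,m(s)-\frac2\tau\,q\,g(s)\le0.$$
There are two ways for this stage to end.

- Suppose the trip is interrupted at time $s$, and let $\tau':=2s-\tau$. By (2),
$$\frac{\kappa\tau'}2\,m(s)=\kappa s\,m(s)-\frac{\kappa\tau}2\,m(s)<\Psi(s).$$
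So we may charge $\kappa\tau'/2$ to every pending atom. An atom revealed at $t\in(s,\tau']$ can receive the same charge, because $\tau'/2<s<t$. This is the invariant before a forced trip.

- Suppose the trip reaches time $\theta$. We have $\kappa\theta=c\bar\tau$ and $g(\theta)=c\bar\tau-\tau$, so
$$\Psi(\theta)=\tau q+c\bar\tau\,\big(m(\theta)-q\big).$$
This pays $\tau$ for each cleared atom and $c\bar\tau$ for each remaining atom $t\le\theta$. For the latter, $P(t,\bar\tau)\le\max\{c\bar\tau,\kappa\theta\}=c\bar\tau$. An atom revealed at $t\in(\theta,\bar\tau]$ has $P(t,\bar\tau)\le\max\{c\bar\tau,\kappa t\}=\kappa t$. This is the invariant before a regular trip.

*Termination.* By the restart condition, a forced trip can be interrupted only after a new atom is revealed during it. There are finitely many atoms, so only finitely many forced trips are interrupted, and there are infinitely many uninterrupted trips. Each of these at least doubles the current time and has depth at least half its start time. Hence all atoms are eventually cleared, and the total charge is then $\mathsf{cost}(\mu)$. ∎

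### 4.2 An explicit interruptible profile

**Theorem 12.** *There is a $(2.46,\,1.04)$-interruptible profile.*

The profile has three pieces: a plateau at $1/2$, an exponential piece on which the backlog condition is tight, and a linear piece whose trips may be interrupted. Appendix B.2 gives the construction and checks the three conditions.

Theorem 2 follows from Theorem 12 and Lemmas 11 and 9.

## 5 Conclusion

We have shown that deterministic algorithms can beat the ratios $4$ for dial-a-ride and $3$ for unrelated machines, and have lowered the ratio for the traveling repairperson problem to $3.46$. All three results come from one reduction to the dispatch game and from profiles whose guarantees survive conditioning on the past.

The exact value of the dispatch game is open. For $\lambda=2$ it lies between $2.345$ and $2.658$. By Theorem 7, our reduction cannot reach the lower bound of $3$ for dial-a-ride using uninterrupted trips. It would be interesting to know whether an algorithm that sometimes continues from its current position, instead of returning to the origin, can reach it.

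## A Further related work

Geometric phases for min-sum objectives go back to [HSSW97], and their randomly shifted versions to [CPS+96, GK98]. The resettable framework is from [BKL21]. Our schedule $S_t$ optimizes the same kind of penalized objective as the auxiliary schedules there, which build on [HJ18]. Lemma 9 extends the resulting guarantee from geometric timetables to arbitrary adaptive ones. Viewing partial solutions through a convex envelope is familiar from the offline minimum latency problem [GK98, ALW08].

The way we write a depth distribution as a profile comes from [LLL+26], and concurrent work [DSDA26] studies the same bidding trade-off. Our passage from a random depth to a greedy one is the method of conditional expectations. It is in the spirit of the derandomization of online algorithms against adaptive adversaries [BBK+94]. None of our proofs relies on a theorem from these papers.

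## B Additional details on profiles

### B.1 Deferred proofs from Section 3.2

*Proof of Lemma 6.* Let $\kappa:=\kappa(\lambda)$, and suppose $G$ is a $\kappa'$-dispatch profile with $\kappa'<\kappa$. Put $A(x):=1+\lambda\int_0^xG$, and define $A^*$ from $G^*$ in the same way.

The offset and backlog conditions give $A'\ge\lambda\max\{a,A/\kappa\}$ almost everywhere. By the proof of Theorem 5, $A^*$ satisfies this relation with equality. The right side is Lipschitz in $A$, and $A(0)=A^*(0)=1$. The comparison principle for differential inequalities therefore gives
$$A(1)\ge A^*(1)=\frac{\kappa(\kappa-1)}{\lambda}.$$
However, the backlog and readiness conditions give $A(1)\le\kappa'G(1)\le\kappa'(\kappa'-1)/\lambda$. Since $1<\kappa'<\kappa$, this is a contradiction. ∎

*Proof of Theorem 7.* Every trip $(\tau,d)$ of a $\kappa$-competitive strategy satisfies $\tau+\lambda d\le\kappa\tau$. Otherwise, the adversary could reveal one final atom at a time $t>\tau$ with $\kappa t<\tau+\lambda d$. This atom has $\tau(t)>\kappa t$, and a sufficiently large mass on it contradicts competitiveness. In particular, $\kappa>1$.

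Fix $b>1$ and an integer $n$. Let $\mu$ have atoms at $1,b,\dots,b^n$, with $\mu([b^i,\infty))=b^{-i}$. Then
$$\int t\,\mathrm d\mu=1+n(1-1/b)\le1+n\ln b,\qquad \mu((d,\infty))\ge\frac1{bd}\quad\text{for }1\le d<b^n.$$

Let $(\tau_k,d_k)$, for $k=1,\dots,K$, be the trips that clear a new atom, and put $\eta_k:=\tau_{k+1}/\tau_k$. We have $\tau_{k+1}-\tau_k\ge\lambda d_k$ and $d_k\le(\kappa-1)\tau_k/\lambda$. Therefore
$$\frac{\tau_{k+1}-\tau_k}{d_k}\ge\lambda\max\left\{1,\frac{\eta_k-1}{\kappa-1}\right\}\ge\lambda\,\frac{\ln\eta_k}{\ln\kappa}.$$
The last step is immediate for $\eta_k\le\kappa$. For $\eta_k>\kappa$, it holds because $(x-1)/\ln x$ is increasing.

Put $B:=\lambda/(b\ln\kappa)$. Since $\tau_K\ge b^n$,
$$\mathsf{cost}(\mu)=\tau_1+\sum_{k<K}(\tau_{k+1}-\tau_k)\,\mu((d_k,\infty))\ge\tau_1+B\ln\frac{\tau_K}{\tau_1}\ge Bn\ln b+B-B\ln B.$$
Letting $n\to\infty$ gives $\kappa\ge B$. Letting $b\downarrow1$ then gives $\kappa\ln\kappa\ge\lambda$. ∎

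### B.2 Proof of Theorem 12

Let $\kappa=2.46$ and $c=1.04$, so that $2c\le\kappa<3c$. Define
$$\beta:=\frac{\kappa/c-1}2,\qquad x_0:=\frac{\kappa/2-c}{2c-1},\qquad x_1:=x_0+\frac{\kappa}{2c}\ln\frac{\kappa-1}{2c-1}.$$
Numerically, $\beta=0.6826\ldots$, $x_0=0.1759\ldots$, and $x_1=0.5324\ldots$. Set
$$G(x):=\begin{cases}\dfrac12,&0<x\le x_0,\\[3mm] \dfrac{(2c-1)\,e^{(2c/\kappa)(x-x_0)}+1-c}{2c},&x_0<x\le x_1,\\[3mm] \beta+\dfrac{\kappa-1}{\kappa}\,(x-x_1),&x_1<x\le1.\end{cases}$$
This function is continuous and non-decreasing, with $G(x_1)=\beta$ and $G(1)<0.961$.

For $\delta\le\beta$, we have $h(\delta)=c(1+2\delta)-1$ and $u(\delta)-h(\delta)=1$. For $\delta>\beta$, we have $u(\delta)=\kappa$ and, writing $z=z(\delta)$,
$$h(\delta)=H(z):=e^{-z}\left(\kappa-1+\frac{\kappa z}2\right).$$
The function $H$ is decreasing on $[0,\infty)$, because $H'(z)=-e^{-z}(\kappa/2-1+\kappa z/2)<0$. In particular, $H\le\kappa-1$.

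*Restart condition.* We have $z(1)=2(3.12/2.46-1)<0.537$. Hence
$$h(1)>2.12\,e^{-0.537}>1.239>1.23=\kappa/2.$$

*Backlog condition.* For $x\le x_0$, the left side is $c+(2c-1)x\le\kappa/2$, with equality at $x_0$. On $(x_0,x_1)$, we have $\kappa G'(x)=h(G(x))$. On $(x_1,1)$, we have $\kappa G'(x)=\kappa-1\ge h(G(x))$. Integrating from $x_0$ proves the condition.

*Offset condition.* On $(x_1,1]$, the quantity $z(G(x))$ increases linearly from $0$ to
$$Z:=\frac{4c(\kappa-1)}{\kappa^2}\,(1-x_1)<0.47.$$
Hence
$$\int_0^1\big(u(G(x))-h(G(x))\big)\,\mathrm dx=1+(1-x_1)\left(\kappa-1-\frac1Z\int_0^ZH(z)\,\mathrm dz\right).$$
Since $H$ is decreasing, its average over $[0,Z]$ is at least its average over $[0,0.47]$. The latter equals
$$\frac{1.46\,(1-e^{-0.47})+1.23\,(1-1.47\,e^{-0.47})}{0.47}>1.377.$$
Using $1-x_1<0.468$, the integral in the offset condition is at most $1+0.468\cdot0.083<1.04=c$. ∎

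## C Resettability of the three problems

In each problem, a subset of requests has finitely many assignments and service orders. For each of them, acting as early as possible is optimal. So every subset has a cheapest schedule. A schedule may ignore requests that it happens to pass.

For truncation, omit all requests completed after time $t$. In DARP, this means that their objects are never picked up, which preserves the capacity constraints. All other completion times are unchanged.

For replay, shift the schedule by $\tau$ and skip requests that have already been served. Release times remain satisfied.

- On unrelated machines, all machines are idle by time $\tau+d$, so $\lambda=1$.
- In TRP and DARP, at time $\tau+d$ every server is empty and within distance $d$ of the origin. All servers can be back by time $\tau+2d$, so $\lambda=2$.

Finally, if a TRP replay is abandoned at time $s$, every server has traveled at most $s-\tau$. All servers can therefore be at the origin by time $2s-\tau$, as Section 4 requires.
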